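\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Preimages and periodic points of polynomial correspondences: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dinh proved that a polynomial correspondence of \L ojasiewicz exponent $l>1$ has an equilibrium measure, which describes the distribution of the repelling periodic points and of the preimages of every point outside an explicit exceptional set. We give a short proof of these statements under the original hypotheses. One count of zeros of polynomials shows both that most inverse branches exist and that they shrink. No area estimate, extension theorem or ergodic theory is needed.
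\end{abstract}

\noindent{\it Keywords:} correspondence, equilibrium measure, exceptional set, periodic point, uniqueness set.

\section{Introduction}

Suppose that a compact set $K\subset\C$ has the same preimage under two nonconstant polynomials $f$ and $g$. Then $K$ is invariant under the multivalued map $f\circ g^{-1}$. This observation led Dinh \cite{D} to study the dynamics of polynomial correspondences of $\C^k$. When the \L ojasiewicz exponent exceeds $1$, he constructed an equilibrium measure $\mu$, determined (with Favre) the points whose preimages do not equidistribute to $\mu$, and proved that the repelling periodic points do. We reprove these three results, which are Th\'eor\`eme 2.1, Corollaire 3.10 and Th\'eor\`eme 4.2 of \cite{D}.

For maps, such theorems go back to Brolin \cite{Br}, Lyubich \cite{L} and Freire--Lopes--Ma\~n\'e \cite{FLM} in dimension one, and to Forn\ae ss--Sibony \cite{FS}, Briend--Duval \cite{BD1,BD2} and Dinh--Sibony \cite{DS1} in higher dimension. The proof in \cite{D} builds inverse branches on discs, bounds their diameters by their areas, and extends them to balls by the Sibony--Wong theorem. It then uses the level sets of the Lelong numbers of a postcritical current for the exceptional set, and mixing on a natural extension for the periodic points. Later treatments for maps \cite{DS3,DNT} replace the last step by an argument of Buff \cite{Bu}, which composes two families of branches, and keep the other steps. Rates of convergence for periodic points have recently been obtained for endomorphisms of $\mathbb{P}^k$ \cite{DDK} and for balanced correspondences of curves \cite{KLZ}.

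Our proof rests on two observations.

First, at step $n$ we ask the inverse branches to avoid not only the critical values, but also the first $n$ members of a dense sequence of hyperplanes in each coordinate direction. This adds $kn$ to the degree of the hypersurface to be avoided, which is negligible against a gain of $l^{-n}$. By Hurwitz's theorem, the surviving branches then have only constant limits, so their size needs no separate estimate.

Second, the surviving branches are equidistributed on their own, with respect to a multiple of $\mu$. They therefore return to any small ball in the right proportion, and Banach's fixed point theorem gives the periodic points at once.

We have not met these two arguments in this form elsewhere. The other ingredients are borrowed. Discarding the branches that meet the critical values is Lyubich's method. We recall the idea of applying it directly on balls of decreasing radii, with Lelong's inequality, from Briend and Duval (see \cite{Bu}, and the unpublished note mentioned in \cite[\S3]{D}); a similar count is \cite[Proposition 3.8]{D2}. The second observation plays the role of \cite[Lemme 4.5]{D}, and nested families of branches averaged over a ball also occur in Berteloot--Br\'evard \cite{BB}. The construction of $\mu$ is a condensed form of the $dd^c$ method of Dinh--Sibony \cite{DS1,DS2}. The last step for the exceptional set is a version of the Noetherian argument of \cite[\S3.4]{DS1} and \cite{D}.

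Section 2 constructs $\mu$, Section 3 treats preimages, and Section 4 treats periodic points. Section 5 returns to the equation $f^{-1}(K)=g^{-1}(K)$. Sections 2--4 use no result from dynamics. They rely on textbook facts about branched coverings and plurisubharmonic (p.s.h.) functions, and on Lelong's monotonicity theorem. The rates of decay for the diameters of branches, which are intermediate results in \cite{D}, are neither needed nor proved here.

We write $B(z,r)$ for the open Euclidean ball, $\delta_z$ for the Dirac mass and $\omega$ for the Fubini--Study form. On bounded sets, $\omega^k$ is comparable to Lebesgue measure.

\section{Polynomial correspondences}

A \emph{polynomial correspondence} $F$ of $\C^k$ is given by its graph $Y=\sum Y_i$. This is a finite sum of irreducible $k$-dimensional algebraic subsets of $\C^k\times\C^k$, repetitions allowed, on which both projections $\pi_1(x,y)=x$ and $\pi_2(x,y)=y$ are proper. The projections are then branched coverings of $\C^k$. Let $d$ be the total degree of $\pi_2$ (the number $d_2$ of \cite{D}).

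Put $F=\pi_2\circ(\pi_1|_Y)^{-1}$ and $F^{-1}=\pi_1\circ(\pi_2|_Y)^{-1}$. Both send proper algebraic subsets to proper algebraic subsets. We regard $F^{-1}(y)$ as an unordered list of $d$ points, which depends continuously on $y$. Correspondences are composed with multiplicities, so $F^{-n}(y)$ is a list of $d^n$ points.

The \emph{\L ojasiewicz exponent} of $F$ is the largest $l>0$ for which there is a constant $C$ with
\begin{equation}\label{loj}
1+|x|\le C(1+|y|)^{1/l}\qquad\text{for all } (x,y)\in Y.
\end{equation}
\emph{From now on we assume $l>1$.} Then $F^{-1}(V)\subset V$ for every large closed ball $V$ centred at $0$. Define
\[
\Lambda\varphi(y)=\frac1d\sum_{x\in F^{-1}(y)}\varphi(x),
\qquad \langle F^*\nu,\varphi\rangle=d\,\langle\nu,\Lambda\varphi\rangle .
\]
As for any branched covering, $\Lambda$ preserves continuous functions and p.s.h.\ functions, and symmetric polynomials in the values of a holomorphic function on $F^{-1}(y)$ are holomorphic in $y$ (see \cite{C} for analytic covers). By \eqref{loj} and Liouville's theorem, $\Lambda$ preserves polynomials.

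A \emph{regular inverse branch of order $n$} on a ball $B$ consists of indices $i_1,\dots,i_n$ and local biholomorphisms $g_0=\mathrm{id},g_1,\dots,g_n\colon B\to\C^k$ such that $(g_j(y),g_{j-1}(y))\in Y_{i_j}$ for all $y\in B$ and $1\le j\le n$. We denote a branch by its last map, but distinguish branches by all their data. The values at $y$ of distinct branches form a sublist of $F^{-n}(y)$. This is clear for generic $y$, and follows for all $y$ by continuity.

Fix a polynomial $P\ne0$ such that, above $\{P\neq0\}$, each $Y_i$ is smooth and both projections are local biholomorphisms. There $\pi_2$ is an unramified covering. Since balls are simply connected, we have the following lifting property.
\begin{itemize}
\item[(L)] If $g$ is a regular inverse branch of order $n$ on a ball and $P\circ g$ has no zero, then $g$ has $d$ continuations of order $n+1$ on that ball. Their values at $y$ form the list $F^{-1}(g(y))$.
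\end{itemize}

For $A>0$, let $\LL_A$ be the set of p.s.h.\ functions $u\not\equiv-\infty$ on $\C^k$ such that $u-A\log(1+|z|)$ is bounded above. A measure is \emph{PB} if all these functions are integrable with respect to it. A PB measure gives no mass to proper algebraic sets, since it integrates $\log|Q|$ for every polynomial $Q\neq0$.

\begin{theorem}\label{measure}
There is a compactly supported PB probability measure $\mu$ with $F^*\mu=d\,\mu$ and the following property. If $\nu_n=h_n\omega^k$ are probability measures with uniformly bounded supports and $\|h_n\|_{L^2}=o(l^n)$, then $d^{-n}(F^n)^*\nu_n\to\mu$ weakly.
\end{theorem}

The idea is to follow the maximum of $\Lambda^n\varphi$ on a closed ball $V=\overline B(0,R)$ with $F^{-1}(V)\subset V$. We use the standard estimate
\begin{equation}\label{compact}
\|u-\max_V u\|_{L^2(V)}\le c_0A\qquad\text{for } u\in\LL_A,
\end{equation}
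where $c_0$ depends only on $V$. To see it, note that $u-\max_Vu\le A\log^+(|z|/R)$, because $\max_{|z|\le r}u$ is convex in $\log r$. Now a family of p.s.h.\ functions that is locally uniformly bounded above, and whose members have maximum $0$ on $V$, is bounded in $L^2_{\rm loc}$ \cite[Theorems 3.2.12 and 4.1.8]{H}.

\begin{lemma}\label{rate}
For each $\varphi\in\LL_A$ there is a real number $c_\varphi$ such that $\|\Lambda^n\varphi-c_\varphi\|_{L^2(V)}\le cAl^{-n}$, where $c$ depends only on $F$ and $V$.
\end{lemma}

\begin{proof}
By \eqref{loj}, $\Lambda^n\varphi\in\LL_{Al^{-n}}$. The numbers $M_n=\max_V\Lambda^n\varphi$ are nonincreasing, since $F^{-1}(V)\subset V$. Let $\rho$ be normalized Lebesgue measure on a closed ball contained in $V\setminus\{P=0\}$. By (L), the probability measure $\rho'=d^{-1}F^*\rho$ has bounded density, and it is carried by $V$. Hence \eqref{compact} gives
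\[
0\le M_n-M_{n+1}\le\langle\rho,M_n-\Lambda^{n+1}\varphi\rangle
=\langle\rho',M_n-\Lambda^n\varphi\rangle\le c_1Al^{-n}.
\]
So $M_n$ has a finite limit $c_\varphi$, and $0\le M_n-c_\varphi\le c_2Al^{-n}$. Apply \eqref{compact} once more to conclude.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{measure}]
Take $V$ so large that it contains the supports of the $\nu_n$. Let $\varphi$ be smooth with compact support. For large $a$ it is the difference of $\varphi+a\log(1+|z|^2)$ and $a\log(1+|z|^2)$, which both lie in $\LL_{2a}$. So $\Lambda^n\varphi$ tends to a constant $c_\varphi$ in $L^2(V)$ at the rate $O(l^{-n})$. This constant does not change when $V$ is enlarged. By the Cauchy--Schwarz inequality,
\[
\big|\langle d^{-n}(F^n)^*\nu_n,\varphi\rangle-c_\varphi\big|
=\big|\langle\nu_n,\Lambda^n\varphi-c_\varphi\rangle\big|
=O\big(l^{-n}\|h_n\|_{L^2}\big)\longrightarrow0 .
\]
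Thus the probability measures $d^{-n}(F^n)^*\nu_n$, all carried by $V$, converge to a probability measure $\mu$ that does not depend on $(\nu_n)$. Taking $\nu_n=\rho$ and using the weak continuity of $F^*$, we get $F^*\mu=d\,\mu$. Finally, for $\varphi\in\LL_A$, upper semicontinuity gives $\langle\mu,\varphi\rangle\ge\lim\langle\rho,\Lambda^n\varphi\rangle=c_\varphi>-\infty$. So $\mu$ is PB.
\end{proof}

\begin{remark}
For $\varphi\in\LL_A$ we also have $\langle\mu,\varphi\rangle=\langle\mu,\Lambda^n\varphi\rangle\le M_n$, whence $\langle\mu,\varphi\rangle=c_\varphi$. The function $\Lambda^n\varphi-c_\varphi$ has $\mu$-mean zero and is at most $c_2Al^{-n}$ on $V$. Its norm in $L^1(\mu)$ is therefore at most $2c_2Al^{-n}$. This gives the exponential mixing of \cite[Th\'eor\`eme 2.10]{D}, which we shall not use.
\end{remark}

\section{Equidistribution of preimages}

Put $\mu_n^z=d^{-n}(F^n)^*\delta_z$. The \emph{exceptional set} $\E$ consists of the points $z$ for which $\mu_n^z$ does not tend to $\mu$.

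\begin{theorem}\label{preimages}
There is a largest proper algebraic subset $\E_0$ of $\C^k$, possibly empty, with $F^{-1}(\E_0)=\E_0$. Moreover $\E=\bigcup_{n\ge0}F^n(\E_0)$.
\end{theorem}

Both this theorem and Theorem \ref{periodic} will follow from the next proposition.

\begin{proposition}\label{branches}
For each $0<\varepsilon<1$ there is a nonzero polynomial whose zero set $X_\varepsilon$ has the following property. For every $z\notin X_\varepsilon$ there are a ball $B$ centred at $z$, a number $\theta\ge1-\varepsilon$ and families $\G_n$ of regular inverse branches of order $n$ on $B$ such that
\[
\max_{g\in\G_n}\diam g(B)\longrightarrow0
\qquad\text{and}\qquad
d^{-n}\sum_{g\in\G_n}\delta_{g(z)}\longrightarrow\theta\mu .
\]
\end{proposition}

We shall lift a ball repeatedly, shrinking it slightly each time and discarding the branches that meet a prescribed hypersurface. The following lemma counts them.

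\begin{lemma}\label{count}
Let $0<r'<r$. Let $h_1,\dots,h_q$ be holomorphic functions on $B(z,r)$, each with a zero in $B(z,r')$. If their product divides a polynomial $Q\neq0$ in $\mathcal O(B(z,r))$, then
\[
q\le\Big(\frac r{r-r'}\Big)^{2k-2}\deg Q .
\]
\end{lemma}

\begin{proof}
Let $v_h(a,s)$ be the volume, with multiplicities, of the zero divisor of $h$ in $B(a,s)$. We normalize it so that a hyperplane through $a$ has volume $s^{2k-2}$; for $k=1$ it is the number of zeros. Lelong's theorem \cite[\S15]{C} says that $s^{2-2k}v_h(a,s)$ is nondecreasing in $s$. It is at least $1$ if $h(a)=0$, and at most $\deg h$ if $h$ is a polynomial. Each $h_j$ vanishes at the centre of a ball of radius $r-r'$ contained in $B(z,r)$. Hence
\[
q\,(r-r')^{2k-2}\le\sum_jv_{h_j}(z,r)\le v_Q(z,r)\le r^{2k-2}\deg Q.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{branches}]
Choose a dense sequence $(a_i)_{i\ge1}$ in $\C$. For $n\ge0$ put
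\[
P_n(x)=P(x)\prod_{j=1}^k\prod_{i=1}^n(x_j-a_i),
\qquad Q_n(y)=\prod_{x\in F^{-n}(y)}P_n(x).
\]
The function $Q_n$ is entire and vanishes only on $F^n(\{P_n=0\})$. By \eqref{loj}, it is a nonzero polynomial with $\deg Q_n\le d^nl^{-n}(\deg P+kn)$. Put
\[
\varepsilon_n=(n+2)^{4k-4}(\deg P+kn)\,l^{-n}.
\]
Choose $m\ge1$ with $\sum_{n\ge m}\varepsilon_n\le\varepsilon$, and let $X_\varepsilon=\{Q_0\cdots Q_{m-1}=0\}$.

Given $z\notin X_\varepsilon$, choose $r>0$ so that $B(z,2r)$ misses $X_\varepsilon$. Put $r_n=r(n+2)/(n+1)$, $B_n=B(z,r_n)$ and $B=B(z,r/2)$. The radii $r_n$ decrease from $2r$ to $r$, and $r_n/(r_n-r_{n+1})=(n+2)^2$.

\medskip\noindent\emph{Step 1: most branches survive.}
We define \emph{candidates} of order $n$, which are regular inverse branches on $B_n$. The only candidate of order $0$ is the identity. A candidate $g$ of order $n$ is \emph{discarded} if $P_n\circ g$ has a zero in $B_{n+1}$. The others form the family $\G_n$. Their continuations on $B_{n+1}$, given by (L), are the candidates of order $n+1$.

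Consider the product of the functions $P_n\circ g$ over the discarded candidates of order $n$. The remaining factors of $Q_n(y)$ are bounded for $y\in B_n$. By Riemann's extension theorem, this product therefore divides $Q_n$ on $B_n$. If $n<m$, then $Q_n$ has no zero in $B_n$, so nothing is discarded. If $n\ge m$, Lemma \ref{count} shows that at most $\varepsilon_nd^n$ candidates are discarded. Hence the proportions $\theta_n=d^{-n}\#\G_n$ decrease to a limit $\theta\ge1-\varepsilon$.

\medskip\noindent\emph{Step 2: they shrink.}
All these branches send $B(z,r)$ into one bounded set, so they form a normal family. Let $g$ be a limit of branches whose orders tend to infinity. Each coordinate of a branch in $\G_n$ omits $a_1,\dots,a_n$. By Hurwitz's theorem, each coordinate of $g$ is constant or omits every $a_i$. A nonconstant holomorphic function is open and cannot omit a dense set. So $g$ is constant. It follows that $\max_{g\in\G_n}\diam g(B)\to0$.

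\medskip\noindent\emph{Step 3: they are equidistributed.}
Let $\lambda$ be normalized Lebesgue measure on $B$, and put $\sigma_n=d^{-n}\sum_{g\in\G_n}g_*\lambda$. This measure has mass $\theta_n$ and compact support. Its density is bounded, because each $g$ is a local biholomorphism near $\overline B$. Every member of $\G_{n+1}$ continues a member of $\G_n$, so $\sigma_{n+1}\le d^{-1}F^*\sigma_n$. For fixed $q$, Theorem \ref{measure} then gives
\[
\sigma_n\le d^{-(n-q)}(F^{n-q})^*\sigma_q\longrightarrow\theta_q\mu\qquad(n\to\infty).
\]
Any limit value of $(\sigma_n)$ is thus at most $\theta_q\mu$ for all $q$, hence at most $\theta\mu$. Its mass is $\theta$, so it equals $\theta\mu$. By Step 2, replacing each $g_*\lambda$ by $\delta_{g(z)}$ does not change the limit.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{preimages}]
Proposition \ref{branches} shows that
\begin{equation}\label{dom}
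\text{for } z\notin X_\varepsilon,\text{ every limit value of }(\mu_n^z)\text{ is at least }(1-\varepsilon)\mu .
\end{equation}

Let $T$ be the set of points $z$ with $F^{-n}(z)\subset X_\varepsilon$ for all $n\ge0$. Write $X_\varepsilon=\{S=0\}$. By Newton's identities, $F^{-n}(z)\subset X_\varepsilon$ if and only if the polynomials $\Lambda^n(S^j)$, $j\ge1$, all vanish at $z$. So $T$ is algebraic, and finitely many of these equations define it. Thus there is an integer $N=N(\varepsilon)$ such that
\begin{equation}\label{exit}
\text{every }z\notin T\text{ has a preimage of order at most }N\text{ outside }X_\varepsilon .
\end{equation}

Clearly $F^{-1}(T)\subset T$. Let $Z$ be any proper algebraic set with $F^{-1}(Z)\subset Z$. For $z\in Z$, the measures $\mu_n^z$ are carried by the closed $\mu$-null set $Z$, so $z\in X_\varepsilon$ by \eqref{dom}. Hence $Z\subset T$. Thus $T$ is the largest such set, and in particular it does not depend on $\varepsilon$.

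The decreasing sequence of algebraic sets $F^{-n}(T)$ stabilizes at a set $\E_0=F^{-q}(T)$, which satisfies $F^{-1}(\E_0)=\E_0$. If $Z$ is proper algebraic and $F^{-1}(Z)=Z$, then $Z=F^{-q}(Z)\subset\E_0$. This proves the first assertion. Note also that $T\subset F^q(\E_0)$.

If $z\in F^j(\E_0)$, then $\mu_n^z(\E_0)\ge d^{-j}$ for all $n\ge j$. Since $\E_0$ is closed and $\mu$-null, $z\in\E$.

Conversely, let $\Omega$ be the complement of $\bigcup_nF^n(\E_0)$. It misses $T$ and satisfies $F^{-1}(\Omega)\subset\Omega$. For a continuous function $\varphi$ with $0\le\varphi\le1$, put
\[
e(z)=\limsup_{n\to\infty}\big|\Lambda^n\varphi(z)-\langle\mu,\varphi\rangle\big|,
\qquad M=\sup_\Omega e\le1 .
\]
We have $e\le\Lambda^je$ for all $j$, and $e\le\varepsilon$ outside $X_\varepsilon$ by \eqref{dom}. Suppose that $M>\varepsilon$. For $z\in\Omega$, take the order $j\le N$ given by \eqref{exit}. Then
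\[
e(z)\le\Lambda^je(z)\le M-d^{-j}(M-\varepsilon)\le M-d^{-N}(M-\varepsilon),
\]
which contradicts the definition of $M$. So $M\le\varepsilon$ for every $\varepsilon$. Hence $M=0$, and $\mu_n^z\to\mu$ for all $z\in\Omega$.
\end{proof}

\section{Repelling periodic points}

Let $G$ be another polynomial correspondence, of arbitrary \L ojasiewicz exponent, and let $p$ be the degree of $\pi_2$ on its graph. Regular inverse branches of $G\circ F^n$ are defined as in Section 2, with one step in the graph of $G$ followed by $n$ steps in that of $F$.

A point $x$ is a \emph{regular repelling fixed point} of $G\circ F^n$ if some regular inverse branch $h$, defined near $x$, fixes $x$ and all eigenvalues of $Dh(x)$ have modulus less than $1$. We count $x$ with multiplicity $m_n(x)$, the number of germs of such branches. For $G=\mathrm{id}$ these are the regular repelling periodic points of period $n$ of $F$.

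We begin with the total count \cite[Proposition 4.1]{D}, which we prove by the same homotopy.

\begin{proposition}\label{number}
For large $n$, the correspondence $G\circ F^n$ has exactly $pd^n$ fixed points, counted with multiplicity. In particular $\sum_xm_n(x)\le pd^n$.
\end{proposition}

\begin{proof}
For large $n$, the graph $\Gamma$ of $G\circ F^n$ satisfies $|x|\le C_n(1+|y|)^{1/2}$, by \eqref{loj} and the analogous inequality for $G$. The map
\[
\Gamma\times\C\longrightarrow\C^{k+1},\qquad(x,y,t)\longmapsto(y-tx,\,t)
\]
is therefore proper. Its fibres are compact analytic subsets of an affine space, hence finite. So it is a branched covering, and all its fibres have the same number of points with multiplicity. The fibre over $(w,0)$ is given by the $pd^n$ preimages of $w$. The fibre over $(0,1)$ is given by the fixed points. Each branch that fixes $x$ gives a sheet of $\Gamma$ through $(x,x)$, and so contributes at least $1$ to the multiplicity of $x$.
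\end{proof}

\begin{theorem}\label{periodic}
The measures $\nu_n^+=p^{-1}d^{-n}\sum_xm_n(x)\,\delta_x$ converge weakly to $\mu$. If $G=\mathrm{id}$, this remains true when the sum is restricted to $x\in\supp\mu$.
\end{theorem}

\begin{proof}
By Proposition \ref{number}, every limit value $\nu$ of $(\nu_n^+)$ has mass at most $1$. It suffices to show that $\nu\ge(1-\varepsilon)\mu$ for each $0<\varepsilon<1$.

Let $P_G$ be a polynomial as in (L) for $G$. The set $Z=\{P_G=0\}\cup G(X_\varepsilon)$ is proper algebraic, so $\mu(Z)=0$. Fix $z\notin Z$. On a small ball $W=B(z,2s)$, the correspondence $G$ has $p$ regular inverse branches $\gamma_1,\dots,\gamma_p$, and $\gamma_j(z)\notin X_\varepsilon$. Apply Proposition \ref{branches} at each $\gamma_j(z)$, and decrease $s$ so that $\gamma_j(W)$ lies in the ball obtained there. The compositions $g\circ\gamma_j$ form families $\mathcal H_n$ of regular inverse branches of $G\circ F^n$ on $W$ with
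\[
\eta_n:=\max_{h\in\mathcal H_n}\diam h(W)\longrightarrow0,
\qquad p^{-1}d^{-n}\sum_{h\in\mathcal H_n}\delta_{h(z)}\longrightarrow\theta'\mu,
\qquad\theta'\ge1-\varepsilon .
\]

Let $\chi\ge0$ be continuous with compact support in $B(z,s)$. For large $n$, every $h\in\mathcal H_n$ with $h(z)\in\supp\chi$ sends $W$ into $B(z,s)$. By Cauchy's inequality, it also satisfies $\|Dh\|\le\eta_n/s<1$ on $\overline B(z,s)$. It is thus a contraction of $\overline B(z,s)$. Its fixed point $x_h$ is a regular repelling fixed point of $G\circ F^n$, and $|x_h-h(z)|\le\eta_n$. Since $\chi$ is uniformly continuous,
\[
\langle\nu_n^+,\chi\rangle\ge p^{-1}d^{-n}\sum_{h\in\mathcal H_n}\chi(h(z))-o(1)
\longrightarrow\theta'\langle\mu,\chi\rangle .
\]
So $\nu\ge(1-\varepsilon)\mu$ on $B(z,s)$. These balls cover $\C^k\setminus Z$, which has full $\mu$-measure. The inequality therefore holds everywhere.

For the last assertion, note that $F^*\mu=d\,\mu$ implies $F^{-1}(\supp\mu)\subset\supp\mu$. It is enough to use centres $z\in\supp\mu\setminus Z$ in the argument above. When $G=\mathrm{id}$, the points $x_h=\lim_jh^j(z)$ then belong to $\supp\mu$.
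\end{proof}

\begin{remark}
By Proposition \ref{number} and Theorem \ref{periodic}, the weights $m_n(x)$ account for all but $o(d^n)$ of the fixed points. The limit is therefore unchanged if each regular repelling fixed point is given its full intersection multiplicity, or if all fixed points are included.
\end{remark}

\section{Uniqueness sets for polynomials}

The dynamical input to the description of infinite uniqueness sets in \cite[\S5]{D} is the following statement. It needs only \eqref{dom}.

\begin{corollary}
Let $f,g$ be polynomials of one variable with $\deg f>\deg g\ge1$. An infinite compact set $K\subset\C$ with $f^{-1}(K)=g^{-1}(K)$ has positive logarithmic capacity.
\end{corollary}

\begin{proof}
The correspondence $F=f\circ g^{-1}$ has exponent $\deg f/\deg g>1$, and $F^{-1}(K)=g(f^{-1}(K))=K$. The set $X_{1/2}$ is finite, so there is a point $z\in K\setminus X_{1/2}$. The measures $\mu_n^z$ are carried by $K$, and \eqref{dom} gives $\supp\mu\subset K$. A compact set of capacity zero lies in $\{u=-\infty\}$ for some $u\in\LL_1$, by Evans's theorem. Since $\mu$ is PB, $K$ is not such a set.
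\end{proof}

As explained in \cite[\S5]{D}, this reduces the classification of the triples $(f,g,K)$ to the case of equal degrees, treated in \cite{OPZ}, and the case of positive capacity, treated in \cite{D0}.

\end{document}
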